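\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\gen}{{\sf g}}
\newcommand{\h}{{\rm h}}

\begin{document}

\title{\bf A translation-invariant renormalizable\\ non-commutative gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We add a gauge-invariant $1/p^2$ term to $U(N)$ Yang-Mills theory with massive quarks on four-dimensional Moyal space. The model is translation invariant and has a trivial vacuum. We prove that it is renormalizable to all orders of perturbation theory, and that its counterterms are the planar counterterms of the commutative theory. A special case is the $U(1)$ model of Blaschke, Rofner, Sedmik and Wohlgenannt, whose renormalizability was an open problem.
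\end{abstract}

\section{Introduction and motivation}

Gauge fields are the main reason to study quantum field theory on non-commutative spaces. They arise there as limits of string theory \cite{CDS,SW}, and any non-commutative version of the standard model must contain them. The Yang-Mills action on Moyal space is easy to write down, and its one-loop ultraviolet divergences have the expected form \cite{MSR,Hay}. Beyond one loop the theory is spoiled by \emph{UV/IR mixing} \cite{MVS,Hay,MST}. Graphs made finite by the Moyal phases become singular at small momentum, and these singularities cannot be integrated inside larger graphs.

Two remedies are known for scalar fields. Grosse and Wulkenhaar added a harmonic potential, at the price of translation invariance \cite{GW}. Gurau, Magnen, Rivasseau and Tanasa kept that invariance and added a term $1/p^2$ to the inverse propagator \cite{GMRT}. They suggested that the main use of their idea might be a renormalizable gauge theory which is translation invariant and has a trivial vacuum.

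Several gauge models have been proposed. Those induced by the harmonic potential have non-trivial vacua \cite{GWW,GWo}. Slavnov removed the singular polarization by a constraint \cite{Slav}. The covariant form of the $1/p^2$ term was introduced in \cite{BGKSW}, but localizing it produces auxiliary fields with infrared problems of their own \cite{crit}. Blaschke, Rofner, Sedmik and Wohlgenannt then modified only the Landau gauge propagator, by a soft breaking term of Gribov-Zwanziger type \cite{BRSW}; see \cite{BlN} for $U(N)$. They renormalized this model at one loop and argued that higher orders should cause no trouble. No proof to all orders has been given for any of these models, and the reviews \cite{Bl,HMW,Wal} list the existence of a renormalizable gauge theory on four-dimensional Moyal space as open. One obstacle, stressed in \cite{Bl}, is that the multiscale analysis used for scalar fields breaks gauge invariance. Another is that the ghosts are massless and undamped.

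Here we prove renormalizability to all orders for a $U(N)$ theory with any number of massive quarks. Its $1/p^2$ term is built from the gauge-invariant transverse field $A^\h$, a device borrowed from commutative Yang-Mills theory \cite{Zw,LM,Cap}. In Landau gauge this term changes only the propagator, and we recover the Feynman rules of \cite{BRSW}. We run the multiscale analysis \cite{Riv} inside dimensional regularization, so that the slices serve only for estimates and do not affect the counterterms. The central step is a power counting which treats ultraviolet and infrared scales together. As in the convergence theorem of Chepelev and Roiban \cite{CR}, the gain from the phases is the rank of an intersection matrix.

The new term is non-local, and it is gauge invariant by construction, as any functional of $A^\h$ would be. What has to be proved is that nothing else is needed: no gluon mass, no non-local vertex, and no counterterm outside the Yang-Mills form. The result is Euclidean and perturbative, and makes no claim about unitarity.

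Section \ref{model} defines the model and ends with the main result, Theorem \ref{main}. Section \ref{power} introduces the slices and proves the power counting. Section \ref{renorm} treats the divergent subgraphs and completes the proof. Appendix \ref{examples} works through two examples.

\section{Model and Main Result}\label{model}

\subsection{The ``naive'' Yang-Mills model}

The Moyal product on Euclidean $\RR^4$ is defined by
\begin{equation}
e^{ipx}\star e^{iqx}=e^{-\frac i2 p\wedge q}e^{i(p+q)x},\qquad p\wedge q=p_\mu\Theta^{\mu\nu}q_\nu ,
\end{equation}
where $\Theta$ consists of two diagonal blocks $\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)$ with $\theta>0$, as in \cite{GMRT,BRSW}. We write $\tilde p=\Theta p$. The gluon field $A_\mu$ is a Hermitian $N\times N$ matrix, and there are $N_f\ge0$ Dirac quarks $\psi$ of mass $m>0$ in the fundamental representation. With Dirac matrices $\Gamma_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ig[A_\mu,A_\nu]_\star$, the action is
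\begin{equation}\label{naive}
S_0=\int d^4x\,\Big(\tfrac14\Tr F_{\mu\nu}\star F_{\mu\nu}+\bar\psi\star\Gamma_\mu(\partial_\mu\psi-igA_\mu\star\psi)+m\,\bar\psi\star\psi\Big).
\end{equation}
It is invariant under
\[
A^U_\mu=U^{-1}\star A_\mu\star U+\tfrac ig\,U^{-1}\star\partial_\mu U,\qquad \psi^U=U^{-1}\star\psi .
\]
We quantize in the Landau gauge $\partial\cdot A=0$, with the Faddeev-Popov term
\[
\int d^4x\,\Tr\,\partial_\mu\bar c\star(\partial_\mu c-ig[A_\mu,c]_\star).
\]
Each vertex is a commutative vertex with a cyclic order of its half-lines $h$, multiplied by the phase $\exp(-\frac i2\sum_{h<h'}p_h\wedge p_{h'})$.

\subsection{Feynman graphs: planarity and neutral subgraphs}

The Feynman graphs are ribbon graphs. Gluons attach to only one side of a quark line, and the other side carries the flavour index. To smear a Green function we join all its external lines, with their propagators, to one extra vertex, the \emph{root}. The root carries the test function and no phase. From now on a graph $G$ is such a closed connected graph. No ghost line reaches the root.

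A \emph{subgraph} $\gamma$ is a connected set of lines, together with their end vertices, not containing the root. Its \emph{legs} are the other half-lines at its vertices. It is one-particle irreducible (1PI) if it has no bridge, that is, no line whose removal disconnects it. Suppose that $\gamma$ has $L$ loops, genus $\gen$, and $B$ faces broken by legs. Each of its
\begin{equation}\label{euler}
L+1-B-2\gen
\end{equation}
unbroken faces gives a factor $N$ or $N_f$. We call $\gamma$ \emph{planar} if $\gen=0$, and \emph{planar regular} if moreover $B=1$. For a subgraph or a vertex with $n_A$ gluon legs, $n_c$ ghost legs and $n_\psi$ quark legs we put
\begin{equation}\label{omega}
\omega=4-n_A-2n_c-\tfrac32 n_\psi .
\end{equation}
The numbers $n_c$ and $n_\psi$ are even. Ghost legs count twice because in Landau gauge their momenta factor out of the amplitude.

A \emph{flow} assigns real numbers to the oriented lines and is conserved at every vertex. Flows on $G$ form a space $\cZ(G)$, and those supported on $\gamma$ form a subspace $\cZ(\gamma)$. Momenta are vector-valued flows. If $c_h$ is the amount entering through the half-line $h$, the \emph{intersection form} is
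\[
I(c,c')=\frac12\sum_{v\ne\text{root}}\ \sum_{h<h'\text{ at }v}(c_hc'_{h'}-c_{h'}c'_h).
\]
Writing the momenta as $p=\sum_jc_jq_j$ in a basis $(c_j)$ of $\cZ(G)$, the total phase of $G$ is
\begin{equation}\label{phase}
\exp\Big(-\frac i2\sum_{j,l}I(c_j,c_l)\,q_j\wedge q_l\Big).
\end{equation}
The following facts are essentially due to Filk \cite{Filk}.

\begin{lemma}\label{filk}
Let $\gamma$ be a subgraph.
\begin{itemize}
\item[(a)] If $c$ is the boundary of a face of $\gamma$, then $I(c,p)$ is, up to sign, the total momentum entering through the legs of that face.
\item[(b)] The form $I$ has rank $2\gen(\gamma)$ on $\cZ(\gamma)$. Flows on vertex-disjoint subgraphs are orthogonal.
\item[(c)] Suppose that $\gamma$ is planar and that the total momentum entering each face vanishes. Then the phase of $\gamma$ is the product, over its broken faces, of the phase of a single vertex with the legs of that face.
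\end{itemize}
\end{lemma}

\proof
(a) A corner of the face between half-lines $h_1<h_2$ contributes $\frac12(p_{h_1}+p_{h_2})+\sum_{h_1<h<h_2}p_h$. The first terms cancel along the boundary.

(b) On $\cZ(\gamma)$, $I$ is the intersection form of the surface of $\gamma$ \cite{Filk}. The second statement is clear from the definition.

(c) Put a vertex in each broken face and join it to the legs of that face. This gives a planar graph on which momentum is conserved, so the momenta are differences of vectors $x$ attached to its faces. At any vertex $\sum_{h<h'}p_h\wedge p_{h'}=\sum_hx_h^-\wedge x_h^+$, where $x_h^\mp$ lie on the two sides of $h$. The two ends of an internal line cancel, and only the legs remain.
\qed

We call $\gamma$ \emph{neutral} if $I(c,\cdot)=0$ on $\cZ(G)$ for every $c\in\cZ(\gamma)$. This means that the phase of $G$ does not depend on the loop momenta of $\gamma$. Subgraphs of a neutral subgraph are neutral. For planar $\gamma$ the face boundaries span $\cZ(\gamma)$. Hence $\gamma$ is neutral if and only if it is planar and, for every flow on $G$, the total entering each of its faces vanishes. Planar regular subgraphs are neutral, but they are not the only ones (see Appendix \ref{sunset}).

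\subsection{UV/IR Mixing}

At one loop, the graphs with two broken faces give the gluon self-energy a singular part proportional to $\tilde p_\mu\tilde p_\nu/(\tilde p^2)^2$. They also give the three-gluon function a singularity of order $1/|p|$ \cite{Hay,MST}. A loop containing a long chain of such self-energies diverges at $p=0$. A propagator that vanishes like $p^2$ at the origin offsets each insertion. We now obtain such a propagator from a gauge-invariant action.

\subsection{The $1/p^2$ Gauge Model}

Let ${\cal E}$ be the space of functions whose Fourier transform is bounded and rapidly decreasing. Let ${\cal G}\supset{\cal E}$ be the space of those $\xi$ for which $|p|\hat\xi(p)$ is bounded and rapidly decreasing. Since $1/|p|$ is locally square integrable in four dimensions, ${\cal G}\star{\cal G}\subset{\cal E}$. Hence the elements $U=\exp_\star(ig\xi)$, with $\xi\in{\cal G}[[g]]$ Hermitian, form a group. This gauge group acts on fields with components in ${\cal E}[[g]]$.

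\begin{lemma}
For each $A$ there is a unique $U$ in this group with $\partial\cdot A^U=0$. The fields $A^\h=A^U$ and $\psi^\h=\psi^U$ are gauge invariant.
\end{lemma}

\proof
We have $A^U=A-\partial\xi+O(g)$. At order $g^n$ the condition reads $\partial^2\xi_n=\partial\cdot J_n$, where $J_n\in{\cal E}$ is determined by $A$ and the lower orders of $\xi$. This has exactly one solution in ${\cal G}$. If $A$ is replaced by $A^{U'}$, uniqueness shows that $U$ is replaced by $U'^{-1}\star U$.
\qed

Our model has the action
\begin{equation}\label{action}
S=S_0+\frac12\int\frac{d^4p}{(2\pi)^4}\,\Tr\,\hat A^\h_\mu(-p)\left(\frac{a\,\delta_{\mu\nu}}{\tilde p^2}+\frac{b\,\tilde p_\mu\tilde p_\nu}{(\tilde p^2)^2}\right)\hat A^\h_\nu(p),
\end{equation}
with $a>0$ and $a+b>0$. The choice $b=0$ is allowed. The action is gauge invariant and translation invariant. Its bosonic part is non-negative and vanishes at $A=0$.

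In Landau gauge $A^\h=A$ and $\psi^\h=\psi$. So the vertices and the ghost and quark propagators are those of the naive model, and the gluon propagator is
\begin{equation}\label{prop}
C_{\mu\nu}(p)=\frac{\delta_{\mu\nu}-p_\mu p_\nu/p^2-\tilde p_\mu\tilde p_\nu/\tilde p^2}{p^2+a/\tilde p^2}+\frac{\tilde p_\mu\tilde p_\nu/\tilde p^2}{p^2+(a+b)/\tilde p^2}.
\end{equation}
For $N=1$ and $N_f=0$ these are the Feynman rules of \cite{BRSW}, with $a$ and $b$ in place of the parameters $\gamma^4$ and $\bar\sigma^4$ used there.

A bridge of $G$ is necessarily a gluon line, and it carries zero momentum. Since $C(0)=0$, such graphs vanish, and we discard them. Every subgraph then has at least two legs, so that $\omega\le2$.

We shall use the renormalizability of ordinary $SU(N)\times U(1)$ gauge theory \cite{tHV,BRS,BM,Col} in the following form. For the statement on infrared cutoffs see also \cite{CK}.

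\begin{theorem}[Commutative theory]\label{comm}
Consider \eqref{naive} with the ordinary product, in Landau gauge and in dimensional regularization. Each 1PI graph has a minimal subtraction counterterm. It is a polynomial in the momenta and in $m$, and it can be computed with any infrared cutoff. The sum of these counterterms is the change of the gauge-fixed action under a substitution
\[
A\to Z_A^{1/2}A,\quad(\psi,\bar\psi)\to Z_\psi^{1/2}(\psi,\bar\psi),\quad(c,\bar c)\to Z_c^{1/2}(c,\bar c),\quad g\to Z_gg,\quad m\to Z_mm,
\]
plus multiples of $\big(\Tr(\partial_\mu A_\nu-\partial_\nu A_\mu)\big)^2$, $\Tr\partial_\mu\bar c\,\Tr\partial_\mu c$ and $\bar\psi\Gamma_\mu\psi\Tr A_\mu$.
\end{theorem}

The last three terms account for the separate renormalization of the $U(1)$ factor. The coefficient of $g^{2L}$ in each $Z$ is a polynomial in $N$ and $N_f$ of degree at most $L$ (see Section \ref{counter}). The \emph{planar part} $Z^{\rm pl}$ keeps the terms of degree exactly $L$. We can now state our result. The continuation to dimension $D$ is described in Section \ref{dim}, and the renormalization scale is set to $1$.

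\begin{theorem}[Main Result]\label{main}
The model \eqref{action} is renormalizable to all orders of perturbation theory. More precisely, take the action \eqref{action} with the bare parameters
\[
g_0=Z^{\rm pl}_g\,g,\qquad m_0=Z^{\rm pl}_m\,m,\qquad a_0=a/Z^{\rm pl}_A,\qquad b_0=b/Z^{\rm pl}_A .
\]
Consider any Green function of the gauge-invariant fields $(Z_A^{\rm pl})^{-1/2}A^\h$, $(Z_\psi^{\rm pl})^{-1/2}\psi^\h$ and $(Z_\psi^{\rm pl})^{-1/2}\bar\psi^\h$, smeared with a Schwartz function. At each order in $g$ it converges for $\frac54<\re D<\frac32$, continues meromorphically to a strip containing $D=4$, and is regular at $D=4$. Its value there defines a tempered distribution.
\end{theorem}

In particular the $\beta$ function is, to all orders, the planar part of the commutative one. It starts with $-(22N-4N_f)g^3/48\pi^2$, in agreement with the one-loop results \cite{MSR,Hay}. So the model is asymptotically free when $2N_f<11N$.

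\section{Slices and Power counting}\label{power}

We set $\theta=1$ and fix a graph $G$ with $L$ loops. Constants $C$ may depend on $G$, $m$, $a$, $b$, and on a compact set of values of $D$. They never depend on the scales.

\subsection{Continuation in the dimension}\label{dim}

For even $D=2d\ge4$ we let $\Theta$ consist of $d$ equal blocks, as in \cite{GT}. We identify $\RR^D$ with $\CC^d$, so that $\langle p,q\rangle=p\cdot q+i\,p\wedge q$. A test function $f$ of four-dimensional momenta is extended to $f(k_\parallel)\,e^{-\sum k_\perp^2}$. Its indices are contracted with vectors of $\RR^4$ and with products of $\Gamma_1,\dots,\Gamma_4$. All Dirac matrices then occur in traces, which we evaluate with $\operatorname{tr}1=4$.

The integrand of $G$ is now a polynomial in $D$ with coefficients $F(u,W)$. Here $u\in\RR^{4L}$ collects the components in $\RR^4$ of the loop momenta $q_j$, and $W\ge0$ is the Hermitian Gram matrix of their orthogonal components. Following \cite{Eti}, we define for complex $D=2d$
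\begin{equation}\label{riesz}
\int F\,d^Dq=\int du\,\langle R_{d-2},F(u,\cdot)\rangle,\qquad
\big\langle R_\alpha,e^{-\sum M_{jl}W_{jl}}\big\rangle=\pi^{L\alpha}(\det M)^{-\alpha}.
\end{equation}
The Riesz distributions $R_\alpha$ are tempered, entire in $\alpha$, and supported in the cone $W\ge0$, and $R_0$ is the Dirac mass at $0$ \cite[Ch.~VII]{FK}. So \eqref{riesz} is the usual integral for $D=4,6,\dots$, and it vanishes if $F$ vanishes on the cone. An integral over only some of the momenta, possibly with free indices, is defined in the same way, after adjoining to $\RR^4$ the remaining momenta and the directions of the free indices.

A compactly supported function which is smooth on the closed cone has a smooth compactly supported extension. By Fourier transformation it is a superposition of Gaussians with a rapidly decreasing weight. For a Gaussian times a monomial, Wick's rule gives a determinant to the power $-d$ times a polynomial in $d$. This has two consequences for smooth compactly supported integrands.
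\begin{itemize}
\item Linear changes of variables, Fubini's theorem and integration by parts are valid for all $D$, because they are valid for large even $D$.
\item Call a \emph{tensor} a finite sum of monomials in momenta, $\delta_{\mu\nu}$, $\Theta_{\mu\nu}$ and $\Gamma_\mu$, with coefficients smooth in the Gram matrix of the momenta. A partial integral of a tensor is a tensor, entire in $D$. Each $C^r$ norm of its coefficients on a bounded set is bounded by finitely many such norms of the integrand.
\end{itemize}
When $\Theta$ does not occur, this is ordinary dimensional regularization.

The next lemma measures the gain from the phase.

\begin{lemma}\label{osc}
Let $F$ be smooth and supported in $|q_j|\le2$. There are $r$ and $C$ such that, for every real antisymmetric matrix $Q$,
\[
\Big|\int F\,e^{-i\sum Q_{jl}\,q_j\wedge q_l}\,d^Dq\Big|\le C\,\|F\|_{C^r}\det(1+Q)^{-\re D/2}.
\]
\end{lemma}

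\proof
Write
\[
F=\int\hat F(x,H)\,e^{ix\cdot u-|u|^2-\sum(1+iH)_{jl}W_{jl}}\,dx\,dH,
\]
with $H$ Hermitian and $\hat F$ rapidly decreasing. The phase equals $\exp(-\sum Q_{jl}\langle q_j,q_l\rangle)$. The integral over $u$ has modulus at most $\pi^{2L}\det(1+Q)^{-2}$, since $(1+Q)^{-1}$ has positive Hermitian part. The integral over $W$ is a constant times $\det(1+iH+Q)^{2-d}$.

The matrices $1+Q$ and $1+iH+Q$ both have inverses of norm at most $1$. So the moduli of their determinants differ by a factor at most $(1+\|H\|)^L$. The argument of the second determinant is bounded by $L\pi/2$. The decay of $\hat F$ absorbs the power of $1+\|H\|$.
\qed

\subsection{Slices and clusters}

Choose a smooth $\chi$ supported in $[\frac14,4]$ with $\sum_{i\in\ZZ}\chi(4^{-i}x)=1$ for $x>0$. A line has \emph{scale} $i\in\ZZ$ if its propagator is multiplied by $\chi(4^{-i}p^2)$. A \emph{scale attribution} $\nu$ gives a scale $i_e$ to each line $e$, and $|\nu|=\max_e|i_e|$. The regularized amplitude is the sum of the sliced amplitudes $\cA^\nu$ over all $\nu$. We shall see that it converges absolutely for $\frac54<\re D<\frac32$. The common refinement of two slicings obeys the same bounds, so the sum does not depend on $\chi$.

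Neutral subgraphs will be summed separately, so we allow them to be contracted. Let $\cF$ be a family of vertex-disjoint neutral subgraphs, and let $G'=G/\cF$. This graph has no bridge, and $I$ descends to $\cZ(G')$. Fix an attribution $\nu$ on the lines of $G'$. For each \emph{level} $s\ge1$ define the ultraviolet and the infrared lines
\[
U_s=\{e:i_e\ge s\},\qquad S_s=\{e:i_e\le-s\}.
\]
As in \cite{GMRT}, one level thus looks at momenta above $2^s$ and below $2^{-s}$ at the same time.

The components of $U_s$ which do not contain the root are the \emph{clusters} of level $s$. The genus, the faces and the neutrality of a cluster are those of its preimage in $G$. We call $\nu$ \emph{reduced} if no cluster is neutral.

Let $X_s\subset\cZ(G')$ be the space of flows supported in $U_s$. Let $Y_s\supset X_s$ be the space of flows that vanish on $S_s$. Put
\begin{equation}
\rho_s=\text{rank of $I$ on }X_s\times Y_s,\qquad\sigma_s=\codim Y_s+\rho_s .
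\end{equation}

Choose a spanning tree of $G'$ by selecting lines in order of decreasing scale. The other lines have scales $i_1\ge i_2\ge\cdots$, and their fundamental cycles $c_j$ form a basis of $\cZ(G')$. All lines of $c_j$ have scale at least $i_j$. For any $t$, the $c_j$ with $i_j\ge t$ span the flows supported on lines of scale at least $t$. We rescale the loop momenta by writing $p=\sum_jc_j2^{i_j}q_j$. Then each $2^{-i_e}p_e$ is a combination of the $q_j$ with bounded coefficients. The Jacobian is $2^{D\sum_ji_j}$, and the phase is that of Lemma \ref{osc} with $Q_{jl}=\frac12\,2^{i_j+i_l}I(c_j,c_l)$.

\begin{lemma}\label{volume}
We have $\ 2^{\sum_ji_j}\det(1+Q)^{-1/2}\le C\prod_{s\ge1}2^{\dim X_s-\sigma_s}$.
\end{lemma}

\proof
The choice of the basis gives $\sum_ji_j=\sum_s(\dim X_s-\codim Y_s)$. It remains to show that $\det(1+Q)\ge C^{-1}\prod_s4^{\rho_s}$.

By Gaussian elimination, the matrix $I(c_j,c_l)$ equals $T_1PT_2$. Here $T_1$ and $T_2$ are invertible, lower and upper triangular respectively, and $P$ is a partial permutation matrix. The rank of an upper left corner of $I$ is the number of ones in the same corner of $P$. Since $I$ is antisymmetric, $P$ is symmetric. Only finitely many such matrices occur for a given $G$.

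Let $\Lambda=\operatorname{diag}(2^{i_j})$. Because the scales decrease, $\Lambda T_1\Lambda^{-1}$, $\Lambda^{-1}T_2\Lambda$ and their inverses are bounded. So the singular values of $Q$ are comparable to those of $\Lambda P\Lambda$. Since $\det(1+Q)^2=\det(1+Q^TQ)$, we obtain
\[
\det(1+Q)\ge C^{-1}\prod_{P_{jl}=1}2^{(i_j+i_l)_+}.
\]
On the other hand, $\rho_s$ counts the ones of $P$ with $i_j\ge s$ and $i_l>-s$. Summing over $s\ge1$ and then using the symmetry of $P$, we find
\[
\sum_s\rho_s=\sum_{P_{jl}=1}\big(i_j+\min(i_l,0)\big)_+=\frac12\sum_{P_{jl}=1}(i_j+i_l)_+ .
\]
This proves the lemma.
\qed

\subsection{Power counting}

Consider a factor of the integrand as a function of the rescaled momenta $2^{-i_e}p_e$, on the support of the slices. We say that it has \emph{size} $y$ if each of its $C^r$ norms is at most $C_ry$. Sizes are multiplicative. The sliced propagators have sizes
\begin{equation}\label{lines}
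2^{-2|i|}\ \text{(gluon)},\qquad2^{-2i}\ \text{(ghost)},\qquad2^{-i_+}\ \text{(quark)},
\end{equation}
where $i_+=\max(i,0)$. The first of these is the only place where we use $a>0$ and $a+b>0$.

For a vertex $v$ of $G'$, let $t_v$ be the maximum of $0$ and of the scales of the lines at $v$. Write $t_0$ for its value at the root. The test function has size $\|f\|\,2^{-Kt_0}$ for any $K$, where $\|f\|$ is a Schwartz seminorm.

Let $\eta>0$ be small. We assume in this section that each vertex $v\in\cF$ carries a factor which, using the transversality of the adjacent gluon propagators if necessary, has size
\begin{equation}\label{vertex}
2^{t_v(\omega(v)+\eta L)}\prod_{\text{ghost half-lines }h\text{ at }v}2^{i_h}.
\end{equation}
This will be proved in Section \ref{renorm}. The gluon and quark vertices of the action clearly satisfy \eqref{vertex}.

Consider a ghost vertex, with ghost scales $i\le i'$ and gluon scale $i''$. By transversality, either ghost momentum may be used in it, so it has size $2^i$. By momentum conservation, $i''\le i'+3$ unless the integrand vanishes. If $t_v>0$, this gives $i'\ge t_v-3$, and \eqref{vertex} holds with $\omega(v)=-1$. If $t_v=0$, then \eqref{vertex} holds up to an extra factor $2^{|i''|}$, which half of the gluon propagator will absorb.

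\begin{lemma}[Power counting]\label{pc}
There is $\eta>0$, depending only on $G$, with the following property. If \eqref{vertex} holds, $\frac54<\re D<4+\eta$, and $\nu$ is reduced, then
\[
|\cA^\nu(G')|\le C\,\|f\|\,2^{-|\nu|/8}.
\]
\end{lemma}

\proof
\emph{Step 1: integration by parts.} Call a gluon leg of a cluster \emph{lone} if no other leg breaks its face. Let $i(\kappa)$ be the lowest scale of a line in the cluster $\kappa$. Let $t_1$ be the maximum of $0$ and of the numbers $i(\kappa)+i_e$, over all clusters $\kappa$ and all their lone legs $e$.

Suppose that $t_1>0$. Take a pair $(\kappa,e)$ attaining it, and let $c$ be the boundary of the face of $e$. By Lemma \ref{filk}(a), the shift $p\to p+c\,\xi$ with $\xi\in\RR^D$ multiplies the phase by $e^{\pm i\xi\wedge p_e}$. It leaves $p_e$ unchanged. So the phase is invariant under $-\Delta_\xi/p_e^2$, and we integrate this operator by parts.

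The flow $c$ is a combination of the $c_j$ with $i_j\ge i(\kappa)$. Hence $\Delta_\xi$ gains $2^{-2i(\kappa)}$ in size, while $1/p_e^2$ costs $2^{-2i_e}$. Repeating the operation, we gain a factor $2^{-Kt_1}$ for any $K$.

\emph{Step 2: decomposition into levels.} Give each half-line the square root of the size \eqref{lines} of its line. For ghosts this cancels the product in \eqref{vertex}. A vertex with $t_v=0$, together with its half-lines, then has size $1$, and so do the half-lines at the root. Apart from the factor $2^{\eta Lt_v}$, any other vertex gives the power of $2$ with exponent
\[
t_v\,\omega(v)-\sum_{\text{gluon }h}|i_h|-\frac12\sum_{\text{quark }h}(i_h)_+ .
\]
We write this exponent as a sum over levels. The levels $s>t_v$ contribute at most $0$. A level $s\le t_v$ contributes $\omega(v)$, minus $1$ for each gluon half-line in $U_s\cup S_s$, minus $\frac12$ for each quark half-line in $U_s$.

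Now sum over the vertices of a cluster $\kappa$ of level $s$. Each vertex gives $+4$ through \eqref{omega}. Each line of $\kappa$ gives $-4$ in total, whatever its type. The result is
\[
\omega(\kappa)-4L(\kappa)-n_S(\kappa),
\]
where $L(\kappa)$ is the number of loops of $\kappa$ in $G'$, and $n_S(\kappa)$ is the number of its gluon legs in $S_s$.

For $s>t_0$ all components of $U_s$ are clusters, so $\dim X_s=\sum_\kappa L(\kappa)$. Lemmas \ref{osc} and \ref{volume} therefore give
\begin{equation}\label{levels}
|\cA^\nu(G')|\le C\,\|f\|\,2^{-K(t_0+t_1)}\,2^{C_1\eta|\nu|}\prod_{s=1}^{|\nu|}2^{\Delta_s},
\end{equation}
where $C_1$ depends only on $G$, the $\Delta_s$ are bounded above by a constant depending only on $G$, and
\begin{equation}\label{delta}
\Delta_s=\sum_\kappa\big(\omega(\kappa)-n_S(\kappa)\big)-\sigma_s\re D\qquad\text{for }s>t_0 .
\end{equation}
The term $(\re D-4)\dim X_s\le\eta L$ has been included in $C_1\eta|\nu|$.

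\emph{Step 3: good levels.} Call a level $s\le|\nu|$ \emph{good} if $s>t_0$ and all lone legs of all clusters of level $s$ lie in $S_s$. We show that $\Delta_s\le-\frac14$ at a good level.

First, $\sigma_s\ge1$. If $S_s$ is not empty, then $\codim Y_s\ge1$, because no line is a bridge. If $S_s$ is empty, then $Y_s=\cZ(G')$ and $U_s$ contains a cluster. That cluster is not neutral, so $\rho_s\ge1$.

Next, every planar cluster satisfies $\omega(\kappa)\le n_S(\kappa)$. Being planar and not neutral, it has at least two broken faces. There are only three cases with $\omega(\kappa)>0$.
\begin{itemize}
\item The legs are two gluons, and $\omega=2$. Both legs are lone, so $n_S=2$.
\item The legs are three gluons, and $\omega=1$. At least one leg is lone, so $n_S\ge1$.
\item The legs are two quarks. They are joined by the flavour side of a quark line, so they break the same face. This case cannot occur.
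\end{itemize}

Finally, each non-planar cluster has $\omega\le2$. By Lemma \ref{filk}(b), $\rho_s$ is at least twice the number of such clusters. So the sum in \eqref{delta} is at most $\rho_s\le\sigma_s$, and
\[
\Delta_s\le-(\re D-1)\,\sigma_s\le-\tfrac14 .
\]

\emph{Step 4: the other levels.} A cluster $\kappa$ with a lone leg $e$ can spoil only the levels with $-i_e<s\le i(\kappa)$. There are at most $t_1$ of these, and the number of pairs $(\kappa,e)$ is bounded. So at most $t_0+Ct_1$ levels are not good. For large $K$, the factor $2^{-K(t_0+t_1)}$ in \eqref{levels} pays for replacing $\Delta_s$ by $-\frac14$ at these levels. It remains to choose $\eta\le1/(8C_1)$.
\qed

\section{Renormalization}\label{renorm}

Lemma \ref{pc} leaves only the neutral clusters to be treated. Their loop integrals contain no phase. We take $\eta$ as in that lemma, with also $\eta L\le\frac12$. It is convenient to say that the lines of a subgraph replaced by its counterterm have scale $\infty$. So an attribution now takes values in $\ZZ\cup\{\infty\}$, and each component of the lines of infinite scale is a neutral 1PI subgraph.

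\subsection{Neutral subgraphs}

Let $\gamma$ be a 1PI graph with $L(\gamma)\le L$ loops, at least two legs, and degree $\omega=\omega(\gamma)$. We omit its phase and its colour factor. Its amplitude is a function of $z=(k,m,a,b)$, where $k$ denotes the momenta of the legs. We let $m$, $a$ and $a+b$ range over $[0,\infty)$, and define the scaling
\[
\lambda\cdot z=(\lambda k,\lambda m,\lambda^4a,\lambda^4b).
\]
Sliced propagators are smooth in these variables, and they are homogeneous if the scale is shifted accordingly. A tensor $V(z)$ has \emph{size $y$ at scale $t$} if each $C^r$ norm of $V(2^t\cdot z)$ on a bounded set is $O(y)$.

At a vertex with a ghost leg, the other two lines are internal to $\gamma$, since $\gamma$ is 1PI. By transversality we may use the momentum of the leg in that vertex. We strip off this factor for each ghost leg. The remaining tensor has dimension $\omega$ when $D=4$.

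For $t\ge0$, let $V_\gamma^t$ be the sum of the stripped amplitudes over all attributions with all scales greater than $t$. This includes the counterterm $\delta_\gamma$ of $\gamma$ itself. The counterterms are defined in the course of the next proof, which is an induction on scales in the spirit of \cite{Pol}.

\begin{lemma}\label{neutral}
The series $V^t_\gamma$ converges absolutely for $\re D<\frac32$. It continues meromorphically to $\re D<4+\eta$. Its poles lie in a discrete set which does not depend on $t$ and does not contain $4$. Away from the poles, $V^t_\gamma$ has size $2^{t(\omega+\eta L(\gamma))}$ at scale $t$, locally uniformly in $D$. For $\re D<\frac32$ the same bound holds for the sum of the sizes of its terms. The counterterm $\delta_\gamma$ is that of Theorem \ref{comm}, and it vanishes if $\omega<0$.
\end{lemma}

\proof
We use induction on the number of lines. Let $T^j$ be the sum over the attributions whose lowest scale is $j+1$. Then $V^t_\gamma=\delta_\gamma+\sum_{j\ge t}T^j$.

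\emph{The increments.} Fix the non-empty set of lines of scale $j+1$. The other lines form proper 1PI subgraphs $\gamma'$, joined by bridges. Summing over their scales gives a factor $V^{j+1}_{\gamma'}$ for each $\gamma'$, and a propagator cut off below $2^{j}$ for each bridge. A ghost leg of $\gamma$ is either a leg of some $\gamma'$ or sits at a ghost vertex of the action. In both cases its momentum factors out.

There remain $\ell\ge1$ loops, whose momenta can be chosen among the lines of scale $j+1$. So all momenta are $O(2^j)$ when $k=O(2^j)$. We rescale them by $2^j$, count dimensions, and apply the induction hypothesis. With $\epsilon=4+\eta-\re D>0$, each term has exponent at most $\omega+\eta L(\gamma)-\ell\epsilon$. Hence
\begin{equation}\label{incr}
T^j\text{ has size }2^{j(\omega+\eta L(\gamma)-\epsilon)}\text{ at scale }j .
\end{equation}
By induction $T^j$ is meromorphic and regular at $D=4$.

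If $\re D<\frac32$, the exponent in \eqref{incr} is negative, because $\omega\le2$. This proves the statements on absolute convergence. If $\omega<0$, the exponent is negative for all $\re D<4+\eta$. We then put $\delta_\gamma=0$, and the lemma follows.

\emph{The Taylor part.} Let $\omega\ge0$. Denote by $\tau_w$ the part of the Taylor expansion at $z=0$ which has degree $w$ under the scaling, and let $\tau=\sum_{w\le\omega}\tau_w$. Since $\omega<4$, the polynomial $\tau T^j$ does not involve $a$ or $b$.

For $\re D<\frac32$, we group the terms of $T^j$ according to the number $n$ of loops outside the counterterms. Homogeneity gives
\[
\tau_wT^j=\sum_{n=1}^{L(\gamma)}\lambda_n^j\,P_{w,n},\qquad\lambda_n=2^{\omega-w+n(D-4)},
\]
with $P_{w,n}$ independent of $j$. So the sequence $\tau_wT^j$ satisfies the linear recursion with characteristic roots $\lambda_n$. Consequently
\[
\prod_n(1-\lambda_n)\ \sum_{j\ge0}\tau_wT^j
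\]
is a linear combination of the $\tau_wT^j$ with $j<L(\gamma)$, whose coefficients are polynomials in the $\lambda_n$. This continues $\sum_j\tau_wT^j$ meromorphically. For $w<\omega$ the continuation is regular at $D=4$, because there $\lambda_n\ne1$.

We define $\delta_\gamma$ as minus the pole part at $D=4$ of $\sum_{j\ge0}\tau_\omega T^j$. Thus we subtract subdivergences, expand to order $\omega$ in the momenta and the mass with $a=b=0$ and an infrared cutoff, and take the pole part. This is the minimal subtraction counterterm of the commutative graph.

\emph{The bound.} Write
\[
V^t_\gamma=\sum_{j\ge t}(1-\tau)T^j+\Big(\delta_\gamma+\sum_{j\ge0}\tau T^j\Big)-\sum_{j<t}\tau T^j .
\]
We estimate sizes at scale $t$. In the first sum, Taylor's formula gains $2^{(t-j)(\omega+1)}$ over \eqref{incr}. This sum therefore converges, since $\eta L(\gamma)<1$. The bracket is a fixed polynomial of degree at most $\omega$, and it is regular at $D=4$. In the last sum we lose at most $2^{(t-j)\omega}$ over \eqref{incr}. All three terms have size $2^{t(\omega+\eta L(\gamma))}$.
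\qed

We now deduce \eqref{vertex}. Let $\gamma\in\cF$, not necessarily 1PI, and sum over all attributions in which its lines have scales greater than $t=t_\gamma$. The result is a tree. Its nodes are factors $V^t_{\gamma'}$ and vertices of the action, and its lines are propagators cut off below $2^t$. All momenta are $O(2^t)$, so counting dimensions gives the size
\[
2^{t(4-n_A-n_c-\frac32n_\psi+\eta L)}.
\]
To obtain \eqref{vertex} we need a further factor $2^{i_h-t}$ for each ghost leg $h$. If $h$ belongs to some $\gamma'$, it comes from the stripped momentum. If $h$ sits at a ghost vertex of the action, it comes from using the momentum of $h$ in that vertex.

The only remaining case is a ghost vertex at which both ghost half-lines are legs. Its gluon line then belongs to $\gamma$ and has scale greater than $t$. By momentum conservation, one of the two legs has scale at least $t-3$. That leg needs no factor, and we use the momentum of the other. This proves \eqref{vertex}.

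\subsection{The sum over scales}

Let ${\cal R}(G)$ be the sum of the amplitudes of $G$ over all attributions with values in $\ZZ\cup\{\infty\}$. In other words, we subtract all neutral 1PI subgraphs. The phase of $G$ is kept in every term, which makes sense because it does not depend on the loop momenta of these subgraphs.

\begin{lemma}\label{finite}
The series ${\cal R}(G)$ converges absolutely for $\frac54<\re D<\frac32$. It continues meromorphically to $\frac54<\re D<4+\eta$, and it is regular at $D=4$, where $|{\cal R}(G)|\le C\|f\|$.
\end{lemma}

\proof
Given an attribution on $G$, any two clusters are nested or vertex-disjoint. Let $\cF$ be the family of maximal neutral clusters. It contains all lines of infinite scale. The attribution $\nu$ induced on $G/\cF$ is reduced, and the lines of each $\gamma\in\cF$ have scales greater than $t_\gamma$.

Conversely, take any family $\cF$ of vertex-disjoint neutral subgraphs, a reduced attribution $\nu$ on $G/\cF$, and scales greater than $t_\gamma$ inside each $\gamma\in\cF$. A cluster of $G$ is then either contained in a member of $\cF$ or is the preimage of a cluster of $G/\cF$. So $\cF$ is exactly the family of maximal neutral clusters. Therefore
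\begin{equation}\label{sum}
{\cal R}(G)=\sum_\cF\ \sum_{\nu\text{ reduced}}\cA^\nu(G/\cF),
\end{equation}
where each $\gamma\in\cF$ carries the sum over its internal scales that we have just estimated.

There are finitely many families $\cF$. The number of attributions with $|\nu|=n$ grows polynomially in $n$. By Lemma \ref{pc}, the series \eqref{sum} converges locally uniformly in the strip, away from the poles of Lemma \ref{neutral}. In particular it converges uniformly near $D=4$.

The bound of Lemma \ref{pc} is multilinear in the sizes of the vertices. For $\re D<\frac32$, Lemma \ref{neutral} therefore shows that the original series converges absolutely. This justifies the rearrangement \eqref{sum}.
\qed

\subsection{The counterterms}\label{counter}

It remains to show that the subtractions in ${\cal R}(G)$ are those produced by the bare action. We express that action in the renormalized fields, and rescale the ghosts by $(Z_c^{\rm pl})^{1/2}$. The $1/p^2$ term keeps its form, because $a_0Z_A^{\rm pl}=a$ and $b_0Z_A^{\rm pl}=b$. We obtain the Feynman rules of Section \ref{model}, together with single-trace counterterm vertices carrying Moyal phases.

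In the commutative theory, the counterterm is the sum of the $\delta_\gamma$ over 1PI ribbon graphs. Each is multiplied by $N$ or $N_f$ for every unbroken face, and by one trace or quark bilinear for every broken face. There are at most four legs, so different trace structures are linearly independent for $N\ge4$.

Fix a trace structure and a number of loops $L$. By \eqref{euler}, its coefficient is a polynomial in $N$ and $N_f$, and the planar graphs give exactly the terms of the top degree $L+1-B$. For $B=1$ this applies to $Z_A$, $Z_c$, $Z_\psi$, $Z_mZ_\psi$ and $Z_gZ_A^{3/2}$, so the $Z$'s have the form stated before Theorem \ref{main}. Taking planar parts commutes with products and powers of such series. Theorem \ref{comm} now gives two facts.
\begin{itemize}
\item[(i)] The $\delta_\gamma$ of the planar regular graphs, with their colour factors, add up to the single-trace counterterms built from the $Z^{\rm pl}$.
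\item[(ii)] Fix four gluon legs, divided into two pairs. The $\delta_\gamma$ of the planar graphs in which the pairs break two different faces, with their colour factors, add up to zero at each loop order. Indeed, Theorem \ref{comm} contains no term $\Tr(AA)\Tr(AA)$.
\end{itemize}

By Lemma \ref{filk}(c), a planar regular subgraph has the phase of a single vertex. So by (i), the Green functions of Theorem \ref{main} are obtained by summing over all graphs $G$ and subtracting their planar regular 1PI subgraphs.

The sum $\sum_G{\cal R}(G)$ contains further terms, in which some neutral $\gamma$ with $B\ge2$ and $\omega\ge0$ is replaced by $\delta_\gamma$. No leg of such a $\gamma$ is alone on its face. Otherwise every flow would vanish on that leg, and it would be a bridge of $G$. So $\gamma$ has at least four legs. Since $\omega\ge0$, these are exactly four gluon legs, two on each of two faces.

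Fix everything outside $\gamma$, as well as the division of its legs into pairs. Whether a planar $\gamma$ is neutral depends only on these data, since it means that no flow on $G/\gamma$ passes from one pair to the other. If it is neutral, its phase is $1$ by Lemma \ref{filk}(c). The sum over $\gamma$ is then the sum in (ii), and it vanishes. Hence all the further terms cancel.

At each order in $g$, the Green function is thus the finite sum $\sum_G{\cal R}(G)$. Theorem \ref{main} follows from Lemma \ref{finite}.
\qed

\section{Conclusions and perspectives}

The $1/p^2$ mechanism of \cite{GMRT} does extend to gauge fields. The model \eqref{action} is renormalizable to all orders, and its counterterms preserve the form of the action. The parameters $a$ and $b$ need no renormalization constant of their own. The term $b$, which has the tensor structure of the one-loop singularity, is not needed for finiteness. Neither is a non-local three-gluon vertex, nor any damping of the ghosts or the quarks. The table shows what happens to each kind of ultraviolet subgraph.

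\begin{center}
\begin{tabular}{|l|c|c|}\hline
subgraph & \emph{model \eqref{naive}} & \emph{model \eqref{action}}\\\hline
planar regular & renormalized & renormalized\\\hline
planar irregular, neutral & counterterms cancel & counterterms cancel\\\hline
planar irregular, not neutral & UV/IR mixing & controlled by the propagator\\\hline
non-planar & controlled by the phase & controlled by the phase\\\hline
\end{tabular}
\end{center}

Several questions remain. Our bounds are not uniform as $a\to0$, so the undamped theory is not covered. Scalar fields have non-vanishing double-trace counterterms, and a Higgs sector would therefore require an addition to Section \ref{counter}. Chiral fermions raise the usual problem of anomalies. Finally, the model is asymptotically free and has a trivial vacuum, so it is natural to ask whether it exists beyond perturbation theory.

\appendix
\section{Examples of graphs}\label{examples}

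\subsection{A chain of non-planar tadpoles}

Insert $n$ gluon tadpoles, each with two broken faces, into one line of a loop. The $n+1$ lines of the chain carry the same momentum $p$. Take $D=4$, and consider a level $s$ at which only the tadpole lines are ultraviolet.

If the chain is infrared at this level, then $\codim Y_s=1$ and $\rho_s=0$. The $n$ tadpoles contribute $2n$ to the exponent, and the integral over $p$ contributes $-4$. In the naive model the chain contributes $2(n+1)$, so the total is $4n-2>0$. With the propagator \eqref{prop} it contributes $-2(n+1)$, so the total is $-6$ for every $n$.

If the chain is not infrared, the rank is $\rho_s=1$. The volume estimate alone then gives $2n-4$, which is not enough. But the legs of the tadpoles are lone, so the level is not good. It is suppressed by the integration by parts in Step 1 of Lemma \ref{pc}.

\subsection{A neutral irregular four-point subgraph}\label{sunset}

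Take the planar regular gluon self-energy with two quartic vertices joined by three lines, numbered $1,2,3$ in planar order. The subgraphs $\{1,2\}$ and $\{2,3\}$ are planar regular. The subgraph $\{1,3\}$ has two broken faces. One contains the external legs, and the other contains both ends of line $2$.

The total momentum entering either face is zero, so this subgraph is neutral. No phase protects its logarithmic divergence, and no Moyal vertex subtracts it. The sum ${\cal R}(G)$ does subtract it, which makes the graph finite. By fact (ii) of Section \ref{counter}, this subtraction cancels against those of the other one-loop subgraphs with the same legs and faces.

\end{document}
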